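\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\db}{\bar\partial}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Proposition}{\sc Proposition}
\newtheorem{Corollary}{\sc Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Unitarily equivalent submodules of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\clr$ be a finite rank, quasi-free Hilbert module over a strongly pseudoconvex domain in $\C^n$, or over a plane domain bounded by finitely many Jordan curves. We show that $\clr$ is unitarily equivalent to a proper submodule of itself exactly when it has a non-zero \v Silov direct summand, and to a pure submodule exactly when it is \v Silov. This removes the hypotheses of finite codimension and essential reductivity from results of Douglas and Sarkar. We also settle their conjecture on submodules of finite codimension: it holds on every domain which is the interior of its closure, and it fails on a slit disk. Finally, we show that our characterization fails on some smooth convex domains.
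\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $\Omega$ in $\C^n$, let $A(\Omega)$ be the uniform closure of the functions holomorphic near $\Ob$. The classical spaces of holomorphic functions on $\Omega$ are Hilbert modules over this algebra. Some of them, like the Hardy space, take their norm from the \v Silov boundary of $A(\Omega)$ and are called \v Silov modules. Others, like the Bergman space, do not.

The two kinds of examples have very different submodules. Each nonconstant inner function, on the disk or on the ball, carries the Hardy module isometrically onto a proper submodule. Bergman modules contain no proper copy of themselves, by theorems of Richter \cite{R} and Putinar \cite{P}. The same is known for certain unitarily invariant modules \cite{GHX} and weighted shifts \cite{D2}.

A submodule of $\clr$ which is unitarily equivalent to $\clr$ is the range of a module isometry $U$. The submodule and the isometry are called \emph{pure} if $\bigcap_k U^k\clr=(0)$. Douglas and Sarkar \cite{DS} asked which finite rank, quasi-free modules have such a submodule, and they obtained answers in two cases (see also \cite{Sar}). If $\clr$ is semi-Fredholm and has a pure one of finite codimension, then $n=1$, and $\clr$ is a bundle shift when $\Omega$ is bounded by finitely many Jordan curves. If $\clr$ is essentially reductive and has a pure one, then $\clr$ is subnormal. They suggested that finite codimension might be unnecessary on the disk, and Douglas posed the problem of infinite codimension again in \cite[Section 3.2]{D1}. They also asked whether, on any domain, a pure submodule of finite codimension equivalent to $\clr$ forces $\clr$ to be \v Silov. They conjectured that it does when $\clr$ is essentially reductive.

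We obtain three groups of results. The main one, Theorem \ref{main}, solves the problem on strongly pseudoconvex domains and on plane domains bounded by finitely many Jordan curves: \emph{$\clr$ has a proper unitarily equivalent submodule if and only if it has a non-zero \v Silov direct summand, and it has a pure one if and only if it is \v Silov.} Nothing is assumed about the codimension, and $\clr$ need not be semi-Fredholm or essentially reductive. To our knowledge this is new even for the disk.

Second, we treat finite codimension on arbitrary bounded domains (Theorem \ref{finite}). Again $n=1$, now without purity or the semi-Fredholm condition. If $\Omega$ is the interior of its closure, then its connectivity is at most the codimension, and the conjecture of Douglas and Sarkar holds.

Third, we show that hypotheses on the domain are needed. The conjecture fails on a slit disk. Without essential reductivity, their question has a negative answer even on a domain which is the interior of its closure (Theorem \ref{plane}). For $n\ge3$ the main theorem fails on a smoothly bounded convex domain (Theorem \ref{convex}). So the absence of corners, a hypothesis proposed in \cite{DS}, is not enough.

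As in \cite{DS}, we extend the module action to the minimal unitary extension of $U$. The new step is to apply the Cayley--Hamilton theorem to the symbol of $U$. This produces, over each point of the circle, a function of modulus less than one on $\Omega$ which acts as the identity. Normality then follows from compactness of the $\db$-problem. That part of the argument is in the spirit of the tight algebras of Cole--Gamelin \cite{CG} and Saccone \cite{Sac}, and of Mlak's singular representations \cite{M}.

Throughout, $\clr$ denotes a quasi-free Hilbert module over $A(\Omega)$ of finite rank $m$, in the sense of \cite{DS}. That is, $\clr$ is a Hilbert space of holomorphic $\C^m$-valued functions on $\Omega$ such that:

(1) the evaluations $\ev_z\colon\clr\to\C^m$ are locally uniformly bounded;

(2) $A(\Omega)\otimes\C^m$ is a dense subspace of $\clr$; and

(3) the operator $M_f$ of multiplication by $f$ has norm at most $\|f\|_\infty$ for $f$ in $A(\Omega)$.

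\noindent If (3) holds for all $f$ in $H^\infty(\Omega)$, we call $\clr$ \emph{contractive over $H^\infty(\Omega)$}. A Hilbert module $\cls$ is \emph{carried by} a compact set $Y\subset\Ob$ if there is a unital $*$-representation $\pi$ of $C(Y)$, on a Hilbert space containing $\cls$, with $\pi(f|_Y)h=fh$ for $f$ in $A(\Omega)$ and $h$ in $\cls$. It is \emph{\v Silov} if it is carried by the \v Silov boundary of $A(\Omega)$. This boundary is $\partial\Omega$ if $\Omega$ is strongly pseudoconvex, or if $n=1$ and $\Omega=\operatorname{int}\Ob$. A module is \emph{essentially reductive} if every $M_f$ is essentially normal. Strongly pseudoconvex domains are understood to be bounded with $C^\infty$ boundary, and direct summands are orthogonal.

We first record that the Wold decomposition of a module isometry $U$ always splits $\clr$ as a module. Set
\[
\clr_u=\bigcap_{k\ge0}U^k\clr,\qquad \clr_p=\clr\ominus\clr_u .
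\]

\begin{Lemma}\label{wold}
A module isometry $U$ on $\clr$ is multiplication by a holomorphic function $\Phi\colon\Omega\to\cll(\C^m)$, and
\[
\det(w-\Phi(z))=q(w)p(z,w),\qquad p(z,w)=\sum_{j=0}^r a_j(z)w^{r-j},
\]
where $a_0=1$, each $a_j$ is in $H^\infty(\Omega)$, the zeros of the polynomial $q$ lie on $\T$, and the zeros of $p(z,\cdot)$ lie in $\D$ for every $z$ in $\Omega$. The spaces $\clr_u$ and $\clr_p$ are invariant under every bounded operator commuting with $U$, and
\begin{equation}\label{CH}
p(z,\Phi(z))h(z)=0\qquad(h\in\clr_p,\ z\in\Omega).
\end{equation}
\end{Lemma}

\pf Put $\Phi(z)x=\ev_zU(1\otimes x)$. Then $Uh=\Phi h$ on $A(\Omega)\otimes\C^m$, and hence on $\clr$. Since $\ev_z^*$ is injective and
\begin{equation}\label{eig}
U^*\ev_z^*=\ev_z^*\Phi(z)^*,
\end{equation}
the eigenvalues of $\Phi(z)$ lie in $\overline\D$. Let $|\lambda|=1$. The function $\det(t\lambda-\Phi)$ has no zeros for $t>1$. By Hurwitz's theorem, $\det(\lambda-\Phi)$ either has no zeros or vanishes identically. In the second case we divide $\det(w-\Phi(z))$ by $w-\lambda$ and repeat the argument with the quotient. This gives the factorization. The $a_j$ are bounded because the zeros of $p(z,\cdot)$ are.

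For $|\lambda|=1$ we have $\ker(U-\lambda)=\ker(U^*-\bar\lambda)$, so this space reduces every operator commuting with $U$. Let $\clr_1$ be the sum of these spaces over the zeros of $q$, and let $\clr_2=\clr\ominus\clr_1$. Since $q(U)^*$ is injective on $\clr_2$, the space $q(U)\clr_2$ is dense in $\clr_2$. By the Cayley--Hamilton theorem, $p(z,\Phi(z))h(z)=0$ for $h$ in $q(U)\clr_2$, and so for all $h$ in $\clr_2$.

It remains to show that $\clr_2=\clr_p$. As $U$ is unitary on $\clr_1$, we need only check that it is pure on $\clr_2$. Suppose $h=U^kh_k$ with $h_k$ in $\clr_2$ for every $k$. The vectors $h_k(z)$ form a bounded sequence in $\ker p(z,\Phi(z))$, and $\Phi(z)^k\to0$ on this subspace. Hence $h(z)=\Phi(z)^kh_k(z)$ is zero. \qed

\medskip

If $U$ is not unitary, then $r\ge1$ by \eqref{CH}. If in addition $m=1$, then $q=1$ and $U$ is pure.

\section{Arbitrary Codimension Case}

We say that $\Omega$ has \emph{property} (C) if the following holds. Whenever $\beta_k$ are smooth, $\db$-closed $(0,1)$-forms on $\Omega$ which are uniformly bounded and tend to zero locally uniformly, there are $v_k$ in $C(\Ob)$ with $\db v_k=\beta_k$ on $\Omega$ and $\|v_k\|_\infty\to0$. The first two lemmas collect standard function theory.

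\begin{Lemma}\label{C}
Every bounded domain in $\C$, every strongly pseudoconvex domain, and every smoothly bounded convex domain of finite type has property {\rm(C)}.
\end{Lemma}

\pf In the plane, let $v_k$ be the Cauchy transform of $\beta_k$ over $\Omega$. It is continuous, and H\"older's inequality gives $\|v_k\|_\infty\le c\|\beta_k\|_{L^3(\Omega)}\to0$.

In the other two cases there are $\alpha,c>0$ such that each bounded, smooth, $\db$-closed $(0,1)$-form $\beta$ equals $\db v$ for some $v$ with $\|v\|_{C^\alpha(\Ob)}\le c\|\beta\|_\infty$ (\cite{K}, \cite{DFF}). The resulting $v_k$ form a relatively compact subset of $C(\Ob)$, and every limit point of the sequence is holomorphic on $\Omega$. So the distance from $v_k$ to the holomorphic functions in $C(\Ob)$ tends to zero. Subtracting such functions completes the proof. \qed

\medskip

On a strongly pseudoconvex domain, $A(\Omega)$ consists of all functions in $C(\Ob)$ which are holomorphic on $\Omega$. This is the Henkin--Kerzman--Lieb theorem (see \cite{K}), and for $n=1$ it is Mergelyan's theorem.

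\begin{Lemma}\label{Hinf}
If $\Omega$ is convex or strongly pseudoconvex, then $\clr$ is contractive over $H^\infty(\Omega)$.
\end{Lemma}

\pf Given $f$ in $H^\infty(\Omega)$, it suffices to find $f_k$ in $A(\Omega)$ with $f_k\to f$ pointwise and $\limsup\|f_k\|_\infty\le\|f\|_\infty$. For then every weak limit point of $f_kh$ in $\clr$ equals $fh$. If $\Omega$ is convex, we use dilations about an interior point.

In the other case, cover $\Ob$ by finitely many open sets $O_j$ for which there are vectors $\nu_j$ with $z+\varepsilon\nu_j\in\Omega$ for all $z$ in $\Ob\cap\overline{O}_j$ and all small $\varepsilon>0$. Take a subordinate smooth partition of unity $\{\chi_j\}$, and for large $k$ put
\[
F_k(z)=\sum_j\chi_j(z)f(z+\nu_j/k).
\]
Then $F_k$ is in $C(\Ob)$, $|F_k|\le\|f\|_\infty$, and $F_k\to f$ pointwise. The forms $\db F_k=\sum_jf(z+\nu_j/k)\db\chi_j$ are uniformly bounded and tend locally uniformly to $f\sum_j\db\chi_j=0$. With $v_k$ from property (C), take $f_k=F_k-v_k$. \qed

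\medskip

The next proposition is the source of normality.

\begin{Proposition}\label{normal}
Let $\Omega$ have property {\rm(C)}, and let $\tau$ be a unital contractive homomorphism from $H^\infty(\Omega)$ into the operators on a Hilbert space. Suppose that $\tau(u)=I$ for some $u$ with $|u(z)|<1$ for all $z$ in $\Omega$. Then there is a unital $*$-representation $\pi$ of $C(\partial\Omega)$ with $\pi(f|_{\partial\Omega})=\tau(f)$ for $f$ in $A(\Omega)$.
\end{Proposition}

\pf For $g$ in $C(\Ob)$ there are $h_k$ in $H^\infty(\Omega)$ with
\[
\varepsilon_k=\sup_\Omega|gu^k-h_k|\longrightarrow0 .
\]
Indeed, if $g$ is smooth on $\C^n$, apply (C) to $\beta_k=u^k\db g$ and take $h_k=gu^k-v_k$. The general case follows by uniform approximation. Since $\tau(u)=I$,
\[
\|\tau(h_k)-\tau(h_l)\|=\|\tau(u^lh_k-u^kh_l)\|\le\varepsilon_k+\varepsilon_l .
\]
Thus $\pi(g)=\lim\tau(h_k)$ exists, does not depend on the choice of the $h_k$, and is linear in $g$. If $h_k'$ is a sequence for $g'$, then $gg'u^{2k}-h_kh_k'\to0$ uniformly, so $\pi(gg')=\pi(g)\pi(g')$. For $f$ in $A(\Omega)$ the choice $h_k=fu^k$ gives $\pi(f)=\tau(f)$. Since $u^k\to0$ locally uniformly,
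\[
\|\pi(g)\|\le\lim_k\,\sup_\Omega|gu^k|\le\max_{\partial\Omega}|g| .
\]
So $\pi$ induces a unital contractive homomorphism of $C(\partial\Omega)$. For real $g$ we have $\|\exp(it\pi(g))\|\le1$ for all real $t$, so $\pi(g)$ is self-adjoint. \qed

\medskip

We now use \eqref{CH} to supply the function $u$.

\begin{Theorem}\label{general}
Let $\Omega$ have property {\rm(C)}, and let $\clr$ be a finite rank, quasi-free Hilbert module which is contractive over $H^\infty(\Omega)$. Then for every module isometry $U$ on $\clr$, the direct summand $\clr_p$ is carried by $\partial\Omega$.
\end{Theorem}

\pf We may assume $\clr_p\ne(0)$, so that $r\ge1$. Let $W$ on $\clk$ be the minimal unitary extension of $U|_{\clr_p}$. For $f$ in $H^\infty(\Omega)$ the operator $M_f$ commutes with $U$, and so it leaves $\clr_p$ invariant. The spaces $W^{-k}\clr_p$ increase and have dense union in $\clk$. Therefore
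\[
\rho(f)W^{-k}h=W^{-k}(fh)\qquad(h\in\clr_p,\ k\ge0)
\]
defines a unital contractive homomorphism $\rho\colon H^\infty(\Omega)\to\cll(\clk)$ whose range commutes with $W$. By \eqref{CH},
\begin{equation}\label{CH2}
\sum_{j=0}^r\rho(a_j)W^{r-j}=0 .
\end{equation}

Let $\mathfrak A$ be the $C^*$-algebra generated by $W$ and the range of $\rho$. The unitary $W$ is central in $\mathfrak A$. Hence, if $\sigma$ is an irreducible representation of $\mathfrak A$, then $\sigma(W)=\lambda I$ with $|\lambda|=1$. Put $\tau=\sigma\circ\rho$. Then $\tau(p(\cdot,\lambda))=0$ by \eqref{CH2}.

Let $w_1(z),\dots,w_r(z)$ be the zeros of $p(z,\cdot)$. Using the principal logarithm, define
\[
s(z)=\exp\Big(\frac1r\sum_{j=1}^r\operatorname{Log}\big(1-\bar\lambda w_j(z)\big)\Big).
\]
The function $s$ is continuous, bounded and zero-free, and $s^r=\bar\lambda^rp(\cdot,\lambda)$. So $s$ is in $H^\infty(\Omega)$ and $\tau(s)^r=0$. Each $1-\bar\lambda w_j(z)$ has positive real part, and therefore so does $s(z)$. It follows that
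\[
\|\exp(-t\tau(s))\|=\|\tau(e^{-ts})\|\le1\qquad(t\ge0).
\]
Since $\tau(s)$ is nilpotent, $\exp(-t\tau(s))$ is a polynomial in $t$. It is bounded for $t\ge0$, hence constant. Thus $u=e^{-s}$ satisfies $\tau(u)=I$, and $|u|<1$ on $\Omega$. Proposition \ref{normal} gives a $*$-representation $\pi_\sigma$ of $C(\partial\Omega)$ which agrees with $\sigma\circ\rho$ on $A(\Omega)$.

Let $\Sigma$ be the direct sum of the irreducible representations $\sigma$, one from each equivalence class. It is faithful. The $*$-homomorphism $\bigoplus\pi_\sigma$ maps $A(\Omega)$ into $\Sigma(\mathfrak A)$, so by the Stone--Weierstrass theorem it maps $C(\partial\Omega)$ into $\Sigma(\mathfrak A)$. Then $\pi=\Sigma^{-1}\circ\bigoplus\pi_\sigma$ is a unital $*$-representation of $C(\partial\Omega)$ on $\clk$ which agrees with $\rho$ on $A(\Omega)$. \qed

\medskip

Theorem \ref{general} applies to every bounded plane domain. On smoothly bounded convex domains of finite type it applies to every $\clr$, by Lemma \ref{Hinf}.

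The converse direction is essentially known. It rests on the following result of Aleksandrov (\cite{Al}; see also \cite{DES}). If $\Omega$ is strongly pseudoconvex, $\mu$ is a finite positive measure on $\partial\Omega$, and $g$ is strictly positive and continuous on $\partial\Omega$, then there are $v_k$ in $A(\Omega)$ with $|v_k|<g$ on $\partial\Omega$ and $|v_k|\to g$ $\mu$-a.e. Aleksandrov deduced the existence of inner functions from this. We include a short deduction in the form we need.

\begin{Lemma}\label{inner}
If $\Omega$ is strongly pseudoconvex, then every \v Silov submodule $\cls$ of $\clr$ admits a pure module isometry.
\end{Lemma}

\pf It suffices to find a holomorphic $\varphi$, with $|\varphi|<1$ on $\Omega$, which multiplies $\cls$ isometrically into itself. Indeed, any $h$ in $\varphi^k\cls$ then satisfies $\|h(z)\|\le|\varphi(z)|^k\|\ev_z\|\,\|h\|$, which gives purity. For $n=1$ take an Ahlfors function \cite{Ah}, which is nonconstant, lies in $A(\Omega)$, and is unimodular on $\partial\Omega$.

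For $n>1$, let $E$ be the spectral measure of the representation of $C(\partial\Omega)$. Let $\{h_j\}$ be an orthonormal basis of $\cls$, and put $\mu=\sum2^{-j}\langle E(\cdot)h_j,h_j\rangle$. Fix $a$ in $\Omega$, and let $B$ be the closure in $L^2(\mu)$ of
\[
B_0=\{f\in A(\Omega):\|f\|_\infty<1,\ f(a)=0\}.
\]
As a weakly compact convex subset of a separable Hilbert space, $B$ has a strongly exposed point $\theta$ \cite{L}. This means that some continuous real-linear functional attains its maximum over $B$ at $\theta$, and that every maximizing sequence converges to $\theta$ in norm.

Take $f_k$ in $B_0$ with $f_k\to\theta$. Choose $v_k$ in $A(\Omega)$ with $|v_k|<1-|f_k|$ on $\partial\Omega$ and $1-|f_k|-|v_k|\to0$ in $L^2(\mu)$. Fix $i$ and put $u_k=(z_i-a_i)v_k/\operatorname{diam}\Omega$. Both sequences $f_k\pm u_k$ lie in $B_0$, and their mean is maximizing. So both are maximizing, and $u_k\to0$ in $L^2(\mu)$. Thus $(z_i-a_i)(1-|\theta|)=0$ a.e.\ for each $i$, and hence $|\theta|=1$ a.e.

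Passing to a subsequence, we have $f_k\to\varphi$ locally uniformly on $\Omega$, with $\varphi(a)=0$ and so $|\varphi|<1$. For $h$ in the linear span of the $h_j$, the measure $\langle E(\cdot)h,h\rangle$ is dominated by a multiple of $\mu$. So $f_kh$ converges in $\cls$ to a vector of norm $\|h\|$. This vector is $\varphi h$, and the lemma follows by density. \qed

\medskip

We can now prove the main result.

\begin{Theorem}\label{main}
Let $\Omega$ be a strongly pseudoconvex domain in $\C^n$, or a bounded domain in $\C$ whose boundary consists of finitely many disjoint Jordan curves. Let $\clr$ be a finite rank, quasi-free Hilbert module over $A(\Omega)$.
\begin{itemize}
\item[(a)] For every module isometry $U$ on $\clr$, the decomposition $\clr=\clr_u\oplus\clr_p$ is a direct sum of submodules, and $\clr_p$ is \v Silov.
\item[(b)] $\clr$ has a pure unitarily equivalent submodule if and only if $\clr$ is \v Silov.
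\item[(c)] $\clr$ has a proper unitarily equivalent submodule if and only if $\clr$ has a non-zero \v Silov direct summand.
\end{itemize}
\end{Theorem}

\pf In the planar case there is a conformal map of $\Omega$ onto a domain bounded by circles, and it extends to a homeomorphism of the closures. By Mergelyan's theorem it identifies the two algebras. So we may assume that $\Omega$ is strongly pseudoconvex.

Part (a) follows from Lemmas \ref{wold}--\ref{Hinf} and Theorem \ref{general}, and it gives the forward implications in (b) and (c). Conversely, let $\clr=\cls\oplus\cls'$ with $\cls$ a non-zero \v Silov module. Lemma \ref{inner} gives a pure module isometry $V$ on $\cls$. Then $V\oplus I$ has proper range, and it is pure if $\cls'=(0)$. \qed

\begin{Corollary}
Let $\Omega$ and $\clr$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] If $n=1$, then $\clr$ has a pure unitarily equivalent submodule if and only if it is a bundle shift. For $\Omega=\D$ this means $\clr\cong H^2(\D)\otimes\C^m$.
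\item[(b)] If $\Omega$ is the unit ball, then $\clr$ has a pure unitarily equivalent submodule if and only if $\sum_iM_{z_i}^*M_{z_i}=I$.
\item[(c)] If $m=1$, then $\clr$ has a proper unitarily equivalent submodule if and only if it is unitarily equivalent to the closure of $A(\Omega)$ in $L^2(\mu)$ for a measure $\mu$ on $\partial\Omega$.
\end{itemize}
\end{Corollary}

\pf For (a) we may assume that $\Omega$ is bounded by circles. The bundle shifts are exactly the subnormal operators with spectrum in $\Ob$, normal spectrum in $\partial\Omega$, and no normal summand \cite[Theorem 11]{AD}. If $\clr$ is \v Silov, a normal summand of $M_z$ has spectrum in $\partial\Omega$. Each function in it is then divisible by $z-\zeta$ for every $\zeta$ in $\Omega$, and so is zero. On the disk the multiplicity of the shift is $\dim\ker M_z^*=m$.

For (b), a commuting tuple satisfies the stated identity exactly when it has a normal extension with spectrum in the unit sphere \cite{At}. For (c), a non-unitary module isometry is pure when $m=1$, and we take for $\mu$ the scalar spectral measure of the vector $1$. \qed

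\medskip

Finite rank cannot be dropped. The module $L^2_a(\D)\otimes\ell^2$ has no non-zero \v Silov summand, but the shift on $\ell^2$ gives a pure module isometry on it.

\section{Finite Codimension Case}

Now let $\Omega$ be arbitrary and suppose that $d=\dim\clr/U\clr$ is finite and positive. Following \cite{DS}, we identify $\clr_p$ with $H^2(\D)\otimes\C^d$ so that $U$ becomes the shift. An operator commuting with the shift is a Toeplitz operator $T_\Psi$, where $\Psi$ is a bounded holomorphic $d\times d$ matrix function. Its unique extension commuting with the bilateral shift is the multiplication operator $L_\Psi$ on $L^2(\T)\otimes\C^d$. The next lemma is a variant of a computation in \cite[Theorem 4]{DS}.

\begin{Lemma}\label{comm}
If $T_\Psi$ is essentially normal or hyponormal, then $L_\Psi$ is normal.
\end{Lemma}

\pf For $h$ in $H^2(\D)\otimes\C^d$, the vectors $h_k=e^{ikt}h$ tend weakly to zero. Also $\|T_\Psi h_k\|=\|L_\Psi h\|$ and $\|T_\Psi^*h_k\|\to\|L_\Psi^*h\|$. So either hypothesis gives $\|L_\Psi^*h\|\le\|L_\Psi h\|$. This inequality passes to the vectors $e^{-ikt}h$, which are dense in $L^2(\T)\otimes\C^d$. Thus $\Psi^*\Psi-\Psi\Psi^*\ge0$ a.e.\ on $\T$. This matrix has trace zero, so it vanishes. \qed

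\medskip

The proof of the next theorem compares two determinantal equations for one curve, much as in the study of distinguished varieties \cite{AM}.

\begin{Theorem}\label{finite}
Let $\Omega$ be any bounded domain in $\C^n$, and let $\clr$ be a finite rank, quasi-free Hilbert module over $A(\Omega)$. Let $U$ be a module isometry with $1\le d=\dim\clr/U\clr<\infty$. Then $n=1$. If moreover $\Omega=\operatorname{int}\Ob$, then the complement of $\Omega$ in the Riemann sphere has at most $d$ components, and the following are equivalent:
\begin{itemize}
\item[(i)] $\clr_p$ is \v Silov;
\item[(ii)] $M_z$ is hyponormal on $\clr_p$;
\item[(iii)] $\clr_p$ is essentially reductive.
\end{itemize}
\end{Theorem}

\pf For $w$ in $\D$, the space $\mathcal N_w=\ker(U^*-\bar w)$ lies in $\clr_p$ and has dimension $d$. If $p(\zeta,w)=0$, then by \eqref{eig} it contains a non-zero vector $\ev_\zeta^*x$. This is a joint eigenvector of the $M_{z_i}^*$ with eigenvalue $\bar\zeta$, and such vectors are linearly independent for distinct $\zeta$. So $p(\cdot,w)$ has at most $d$ zeros in $\Omega$. Since $r\ge1$, it has at least one zero for some $w$. A holomorphic function of more than one variable has no isolated zeros, so $n=1$.

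Now assume $\Omega=\operatorname{int}\Ob$. Write $M_z|_{\clr_p}=T_\Psi$ and $Q(\zeta,w)=\det(\zeta-\Psi(w))$. The operator $T_\Psi^*$ acts on $\mathcal N_w$ as $\Psi(w)^*$. Hence $Q(\zeta,w)=0$ exactly when $\mathcal N_w\cap\ker(M_z-\zeta)^*\ne(0)$. We claim that
\begin{equation}\label{curve}
\{(\zeta,w)\in\C\times\D:Q(\zeta,w)=0\}=\{(\zeta,w)\in\Omega\times\D:p(\zeta,w)=0\}.
\end{equation}

If $\zeta\notin\Ob$, then $M_z-\zeta$ is invertible, so $Q(\zeta,\cdot)$ has no zeros. If $\zeta\in\Ob$, then each $f$ holomorphic near $\Ob$ has the form $f(\zeta)+(z-\zeta)g$ with $g$ in $A(\Omega)$. A vector in $\ker(M_z-\zeta)^*$ is therefore determined by its inner products with the constant functions, and this kernel has dimension at most $m$.

For $\zeta$ in $\Omega$, the kernel must then be the range of $\ev_\zeta^*$. By \eqref{eig}, $Q(\zeta,w)=0$ if and only if $p(\zeta,w)=0$. For $\zeta$ in $\partial\Omega$, the function $Q(\zeta,\cdot)$ has at most $m$ zeros, because the spaces $\mathcal N_w$ are linearly independent. Since $\zeta$ is a limit of points outside $\Ob$, Hurwitz's theorem shows that it has none. This proves \eqref{curve}.

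The zeros of $p(\zeta,\cdot)$ lie in $\D$ and depend continuously on $\zeta$. So for each compact $L\subset\Omega$ there is $t<1$ such that
\begin{equation}\label{proper}
\text{all zeros of $Q(\cdot,w)$ lie in $\Omega\setminus L$ when $t<|w|<1$.}
\end{equation}

Suppose the complement of $\Omega$ has more than $d$ components. Then it is a union of disjoint non-empty closed sets $F_0,\dots,F_d$. Each $F_j$ meets $\partial\Omega$, since otherwise it would be open in the sphere. Choose disjoint open neighborhoods $O_j$ of the $F_j$, let $L$ be the complement of their union, and take $t$ as in \eqref{proper}. The number of zeros of $Q(\cdot,w)$ in $O_j$, counted with multiplicity, is locally constant on the annulus $t<|w|<1$, and hence constant.

This number is positive. Indeed, the zeros of the polynomials $Q(\cdot,w)$ with $|w|\le t$ form a compact subset of $\Omega$, and $O_j$ contains a point $\zeta$ of $\Omega$ outside this set. Any zero $w$ of $p(\zeta,\cdot)$ then satisfies $Q(\zeta,w)=0$ and $|w|>t$. Thus a polynomial of degree $d$ has at least $d+1$ zeros, which is absurd.

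Clearly (i) implies (ii). A hyponormal operator with finitely many rationally cyclic generators has trace class self-commutator \cite{BS}, and the rational functions with poles off $\Ob$ are dense in $A(\Omega)$. So (ii) implies (iii). If (iii) holds, then $L_\Psi$ is normal by Lemma \ref{comm}. At almost every point of $\T$, the eigenvalues of $\Psi$ are limits of its eigenvalues along the radius, so they lie in $\partial\Omega$ by \eqref{proper}. Hence the spectrum of $L_\Psi$ lies in $\partial\Omega$. Finally, $f(L_\Psi)$ extends $M_f|_{\clr_p}$ for rational $f$ with poles off $\Ob$, and so for all $f$ in $A(\Omega)$. This is (i). \qed

\medskip

For pure $U$, the implication from (iii) to (i) is the conjecture of Douglas and Sarkar for these domains. The bound on the connectivity is sharp. On a domain bounded by $d$ circles, an Ahlfors function has $d$ zeros \cite{Ah}, and it acts isometrically on the Hardy module. Note also that (ii) always holds when $d=1$.

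\section{Modules Which Are Not \v Silov}

We turn to the role of the domain. Our planar examples start from a theorem of Akeroyd \cite{Ak}: there is a Jordan arc $\Gamma$ from $0$ to $1$, with $\Gamma\setminus\{1\}\subset\D$, such that the polynomials are dense in the Hardy space of $\Omega_0=\D\setminus\Gamma$. In other words, if $\psi_0\colon\D\to\Omega_0$ is a Riemann map, then the polynomials in $\psi_0$ are dense in $H^2(\D)$. Since $\partial\Omega_0=\T\cup\Gamma$ is locally connected, $\psi_0$ extends to a continuous map of $\overline\D$ onto $\overline\D$. It vanishes at some point of $\T$.

\begin{Theorem}\label{plane}
{\rm(a)} The Hardy space of $\Omega_0$ is an essentially reductive, rank one, quasi-free module over $A(\Omega_0)$. It has a pure unitarily equivalent submodule of codimension one, and it is not \v Silov.

{\rm(b)} There are a bounded simply connected domain $\Omega\subset\C$ with $\Omega=\operatorname{int}\Ob$, and a rank one, quasi-free module over $A(\Omega)$ with a pure unitarily equivalent submodule of codimension two, on which $M_z$ is not hyponormal.
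\end{Theorem}

\pf (a) The module is quasi-free by Akeroyd's theorem. Composition with $\psi_0$ identifies it with $H^2(\D)$, on which $f$ acts as the Toeplitz operator with continuous symbol $f\circ\psi_0$. These operators are essentially normal and commute with the shift. The algebra $A(\Omega_0)$ is the disk algebra, so $M_z$ is an isometry on any \v Silov module. But $\psi_0$ is not inner.

(b) Fix an arc $J\subset\T$ on which $|\psi_0|<1/4$ and a dense sequence $\{\xi_j\}_{j\ge1}$ in $\T$. Put $c_j=\psi_0(\xi_j)$. Since $\psi_0\ne c_j$ a.e.\ on $\T$, we can choose $\delta_j>0$ so small that
\[
E_0=\{\xi\in J:|\psi_0(\xi)-c_j|\ge\delta_j\text{ for all }j\}
\]
has positive length. Let $\Delta_j$ be the open disk with center $c_j$ and radius $2^{-j}\delta_j/100$. Let $H_j=\{\xi:\operatorname{Re}(\bar\xi_j\xi)>1-\varepsilon_j\}$, where $0<\varepsilon_j<1/2$ is so small that $\psi_0(\overline\D\cap H_j)\subset\Delta_j$. The set $\overline\D\setminus\bigcup H_j$ is the closure of a convex domain $G$, and $E_0\subset\partial G$. Put $\Omega=\psi_0(G)$.

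Each point of $\partial G$ is a limit of points of $\D\setminus\overline G$. For points in $\D$ this follows from convexity, and for points on $\T$ from the density of the $\xi_j$. The open set $\psi_0(\D\setminus\overline G)$ misses $\Ob$, and $\partial\Omega\subset\psi_0(\partial G)$. Hence $\Omega=\operatorname{int}\Ob$. Also $\Ob=\psi_0(\overline G)$ contains $\overline\D\setminus\bigcup\Delta_j$.

Let $x,y$ be in $\psi_0(E_0)$, and let $f$ be holomorphic near $\Ob$ with $\|f\|_\infty<1$. For large $N$, the function $f$ is holomorphic and bounded by one near $\overline\D\setminus\bigcup_{j\le N}\Delta_j$. Cauchy's formula on this set gives
\[
|f(x)-f(y)|\le\frac{|x-y|}{(3/4)^2}+2\sum_{j\ge1}\frac{2^{-j}}{99}\le\frac{10}{11}.
\]
Write $a=f(x)$ and $b=f(y)$. Applying this estimate to $(f-a)/(1-\bar af)$ gives $|a-b|\le\frac{10}{11}|1-\bar ab|$. Therefore
\[
(1-|a|^2)(1-|b|^2)=|1-\bar ab|^2-|a-b|^2\ge\tfrac19|1-\bar ab|^2 .
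\]
This says that $\operatorname{diag}(f(x),f(y))$ is a contraction on $\C^2$ for the quadratic form
\begin{equation}\label{form}
|s_1|^2+|s_2|^2+\tfrac23\operatorname{Re}s_1\bar s_2 .
\end{equation}
By continuity the same holds for every $f$ in the closed unit ball of $A(\Omega)$.

Let $\kappa\colon\D\to G$ be a Riemann map. As $\partial G$ is a rectifiable Jordan curve, $\kappa$ is absolutely continuous on $\T$. So $E_1=\kappa^{-1}(E_0)$ has positive length. After composing $\kappa$ with an automorphism of $\D$, we may assume that $1$ and $-1$ are density points of $E_1$. Then $E=E_1\cap(-E_1)$ has positive length.

Put $\psi=\psi_0\circ\kappa$. Composition with $\kappa$ is bounded on $H^2(\D)$. It has dense range, because the polynomials in $\kappa$ are dense in the disk algebra by Mergelyan's theorem. Hence the polynomials in $\psi$ are dense in $H^2(\D)$.

Give $L^2(\T)$ the equivalent Hilbert space norm defined by
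\[
\|h\|_*^2=\int_\T|h(\xi)|^2\,|d\xi|+\frac13\int_Eh(\xi)\overline{h(-\xi)}\,|d\xi| .
\]
Let $\clr=\{h\circ\psi^{-1}:h\in H^2(\D)\}$, with the norm $\|h\|_*$. The space $L^2(\T)$ is now a direct integral of two-dimensional spaces indexed by the pairs $\{\xi,-\xi\}$. They carry the form \eqref{form} over $E$ and the Euclidean form elsewhere. So multiplication by $f\circ\psi$ has norm at most $\|f\|_\infty$ for $f$ in $A(\Omega)$, and $\clr$ is quasi-free of rank one.

Multiplication by $\xi^2$ is a pure module isometry whose range has codimension two. Its minimal unitary extension acts on $(L^2(\T),\|\cdot\|_*)$, and the corresponding extension of $M_z$ is multiplication by $\psi$. For almost every $\xi$ in $E$, this operator acts on the fiber with distinct eigenvalues $\psi(\xi)$ and $\psi(-\xi)$, and with non-orthogonal eigenvectors. So it is not normal. By Lemma \ref{comm}, $M_z$ is not hyponormal. \qed

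\medskip

Our last example has a smooth boundary. Let $n\ge3$, and let $\chi\ge0$ be a smooth convex function on $[0,\infty)$ which vanishes exactly on $[0,1]$. Then
\[
\Omega_\chi=\{z\in\C^n:|z_1|^2+\dots+|z_{n-1}|^2+\chi(|z_n|)<1\}
\]
is a smoothly bounded convex domain. We adapt Aleksandrov's construction of inner functions by orthogonal increments, keeping the function constant along a family of boundary disks.

\begin{Theorem}\label{convex}
There is a rank one, quasi-free Hilbert module over $A(\Omega_\chi)$ which has a pure unitarily equivalent submodule and on which $M_{z_n}$ is not hyponormal. In particular, this module is not subnormal.
\end{Theorem}

\pf Write $\Omega=\Omega_\chi$. Let $\Lambda$ be the set of multi-indices with all entries positive, and let $e=(1,0,\dots,0)$. For $\alpha$ in $\Lambda\cup\{e\}$ put
\[
b_\alpha=z^\alpha/\|z^\alpha\|_\infty,\qquad S_\alpha=\{z\in\Ob:|b_\alpha(z)|=1\}.
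\]
Then $S_e=\T\times\{0\}\times\overline\D$. For $\alpha$ in $\Lambda$, the set $S_\alpha$ is a single $n$-torus. Indeed, suppose two of its points had different values of $|z_i|$ for some $i<n$. The coordinatewise geometric mean of their moduli would lie in both $S_\alpha$ and $\Omega$, contrary to the maximum principle. So $|z_1|,\dots,|z_{n-1}|$ are constant on $S_\alpha$, and then so is $|z_n|$.

Let $\sigma_\alpha$ be normalized Haar measure on this torus, and let $\sigma_e$ be normalized arc length on $\T\times\{0\}\times\{0\}$. For $\varepsilon>0$ define a norm on the polynomials by
\[
\|g\|^2=\int\Big(|g|^2+\Big|\frac{\partial g}{\partial z_n}\Big|^2\Big)d\sigma_e+\varepsilon\sum_{\alpha\in\Lambda}|\alpha|^{-n-1}\int|g|^2\,d\sigma_\alpha ,
\]
and let $\clr$ be the completion. The first integrand is the squared norm of $g(z_1,0,\cdot)$ in the quotient $H^2(\D)/z_n^2H^2(\D)$. Since $S_e\subset\Ob$, it follows that $\|fg\|\le\|f\|_\infty\|g\|$.

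The monomials are orthogonal in $\clr$. Let $a$ in $\Omega$ have positive coordinates. For $\alpha=\beta+(1,\dots,1)$ we have $|z^\alpha|\ge a^\alpha$ on $S_\alpha$. Hence
\[
\|z^\beta\|^2\ge c\,(|\beta|+n)^{-n-1}a^{2\beta},
\]
with $c>0$ independent of $\beta$. So $\sum_\beta|z^\beta|^2/\|z^\beta\|^2$ converges locally uniformly on $\Omega$, and $\clr$ is a space of power series converging on $\Omega$. The polynomials are dense in $A(\Omega)$, so $\clr$ is quasi-free of rank one.

A hyponormal operator $T$ satisfies $\|Th\|^2\le\|T^2h\|\,\|h\|$. Here $\|z_n\|^2\ge1$, while $\|z_n^2\|^2=O(\varepsilon)$ and $\|1\|^2=1+O(\varepsilon)$. So $M_{z_n}$ is not hyponormal if $\varepsilon$ is small.

It remains to construct the isometry. Let $\mathcal P=\C[z_1]+z_2\C[z_1,\dots,z_n]$. On $S_e$ the members of $\mathcal P$ depend only on $z_1$. Let $\alpha(0),\alpha(1),\dots$ run through $\Lambda\cup\{e\}$, taking each value infinitely often. Starting from $f_0=0$, we define $f_l$ in $\mathcal P$ with $\|f_l\|_\infty<1$.

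Given $f_l$, put $\alpha=\alpha(l)$. Choose a Laurent polynomial $g_l$, in $z_1$ alone if $\alpha=e$, such that
\[
\tfrac12(1-|f_l|)<|g_l|<1-|f_l|\quad\text{on }S_\alpha .
\]
For some $k_0$, the function $g_lb_\alpha^{k}$ belongs to $\mathcal P$ for all $k\ge k_0$. We have $|f_l|+|g_lb_\alpha^{k_0}|<1$ on a neighborhood of $S_\alpha$ in $\Ob$, and $b_\alpha^{k-k_0}\to0$ uniformly off this neighborhood. So for large $k$ the polynomial $f_{l+1}=f_l+g_lb_\alpha^k$ satisfies $\|f_{l+1}\|_\infty<1$. We take $k$ so large that every monomial of $g_lb_\alpha^k$ is nonconstant and has higher degree than all monomials of $f_l$.

The increments $f_{l+1}-f_l$ are orthogonal in $\clr$ and in each $L^2(\sigma_\alpha)$, and the $f_l$ are bounded in these spaces. Hence $f_l$ converges in each of them. When $\alpha(l)=\alpha$ we have $1-|f_l|<2|f_{l+1}-f_l|$ on $S_\alpha$. It follows that $|f_l|\to1$ in $L^2(\sigma_\alpha)$ for every $\alpha$.

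Let $\varphi$ be the limit of $f_l$ in $\clr$. Since $\partial f_l/\partial z_n=0$ on $S_e$, dominated convergence gives
\[
\|\varphi g\|=\lim_l\|f_lg\|=\|g\|
\]
for every polynomial $g$. Thus multiplication by $\varphi$ is a module isometry. Finally, $|\varphi|\le1$ and $\varphi(0)=0$. So $|\varphi|<1$ on $\Omega$, and the isometry is pure. \qed

\medskip

This example depends on analytic disks in the boundary. We do not know whether Theorem \ref{main} holds on every smoothly bounded pseudoconvex domain of finite type. The proof given here does not extend directly, since bounded solvability of the $\db$-equation can fail on such domains \cite{Du}.

\begin{thebibliography}{99}

\bibitem{AD} M. B. Abrahamse and R. G. Douglas, \emph{A class of subnormal operators related to multiply-connected domains}, Adv. Math. 19 (1976), 106--148.

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Distinguished varieties}, Acta Math. 194 (2005), 133--153.

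\bibitem{Ah} L. V. Ahlfors, \emph{Bounded analytic functions}, Duke Math. J. 14 (1947), 1--11.

\bibitem{Ak} J. R. Akeroyd, \emph{Density of the polynomials in Hardy and Bergman spaces of slit domains}, Ark. Mat. 49 (2011), 1--16.

\bibitem{Al} A. B. Aleksandrov, \emph{Inner functions on compact spaces}, Funct. Anal. Appl. 18 (1984), 87--98.

\bibitem{At} A. Athavale, \emph{On the intertwining of joint isometries}, J. Operator Theory 23 (1990), 339--350.

\bibitem{BS} C. A. Berger and B. I. Shaw, \emph{Selfcommutators of multicyclic hyponormal operators are always trace class}, Bull. Amer. Math. Soc. 79 (1973), 1193--1199.

\bibitem{CG} B. J. Cole and T. W. Gamelin, \emph{Tight uniform algebras and algebras of analytic functions}, J. Funct. Anal. 46 (1982), 158--220.

\bibitem{DES} M. Didas, J. Eschmeier and D. Schillo, \emph{On Schatten-class perturbations of Toeplitz operators}, arXiv:1606.08026.

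\bibitem{DFF} K. Diederich, B. Fischer and J. E. Forn\ae ss, \emph{H\"older estimates on convex domains of finite type}, Math. Z. 232 (1999), 43--61.

\bibitem{D1} R. G. Douglas, \emph{Operator theory and complex geometry}, arXiv:0710.1880.

\bibitem{D2} R. G. Douglas, \emph{Variations on a theme of Beurling}, arXiv:1009.4427.

\bibitem{DS} R. G. Douglas and J. Sarkar, \emph{On unitarily equivalent submodules}, arXiv:0707.3122.

\bibitem{Du} Y.-H. Du, \emph{Failure of bounded $\db$-solvability on pseudoconvex domains of finite type}, arXiv:2611.03127.

\bibitem{GHX} K. Guo, J. Hu and X. Xu, \emph{Toeplitz algebras, subnormal tuples and rigidity on reproducing $\C[z_1,\dots,z_d]$-modules}, J. Funct. Anal. 210 (2004), 214--247.

\bibitem{K} N. Kerzman, \emph{H\"older and $L^p$ estimates for solutions of $\db u=f$ in strongly pseudoconvex domains}, Comm. Pure Appl. Math. 24 (1971), 301--379.

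\bibitem{L} J. Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. 1 (1963), 139--148.

\bibitem{M} W. Mlak, \emph{Decompositions and extensions of operator valued representations of function algebras}, Acta Sci. Math. (Szeged) 30 (1969), 181--193.

\bibitem{P} M. Putinar, \emph{On the rigidity of Bergman submodules}, Amer. J. Math. 116 (1994), 1421--1432.

\bibitem{R} S. Richter, \emph{Unitary equivalence of invariant subspaces of Bergman and Dirichlet spaces}, Pacific J. Math. 133 (1988), 151--156.

\bibitem{Sac} S. F. Saccone, \emph{Banach space properties of strongly tight uniform algebras}, Studia Math. 114 (1995), 159--180.

\bibitem{Sar} J. Sarkar, \emph{An introduction to Hilbert module approach to multivariable operator theory}, arXiv:1308.6103.

\end{thebibliography}

\end{document}
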